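\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}


\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\re}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\U}{{\cal U}}
\newcommand{\black}{{\blacksquare}}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title{\bf Mean dimension of arbitrary unions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a countably infinite amenable group acts on a compact metric space $X$ which is covered by closed invariant sets $X_i$, $i\in I$. We show that $\mdim X=\sup\{\mdim X_i : i\in I\}$ whatever the cardinality of $I$, and that $\mdim X$ is determined by the supports of the ergodic measures. For sofic mean dimension the union formula fails, even for two sets.
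\\
{\bf Math. Subj. Class.:} 37B05 (54F45, 37A15)
\end{abstract}

\section{Introduction}

This note is devoted to the following union theorem, which puts no restriction on the number of sets. We write $\mdim(Y,\U)$ for the mean dimension of a closed invariant set $Y$ with respect to a finite open cover $\U$.

\begin{theorem}
\label{theorem-union}
Let $G$ be a countably infinite amenable group acting on a compact metric space $X$, and let $\{X_i : i\in I\}$ be any family of closed invariant sets covering $X$. Then
$$\mdim X=\sup\{\mdim X_i : i\in I\}.$$
Moreover, for every finite open cover $\U$ of $X$ there is $i\in I$ such that $\mdim(X,\U)=\mdim(X_i,\U)$.
\end{theorem}

For $G=\z$ and countable $I$ the displayed formula is due to Levin \cite{levin}. He deduced it from a theorem on finite-to-one equivariant maps, a subject developed further by Gutman and Wang \cite{gutman-wang}. That proof needs a single map which is generic for all the $X_i$, and so relies on $I$ being countable. Countability is indispensable for covering dimension. Hence it is also indispensable for Meyerovitch's dynamical dimension \cite{meyerovitch}, which equals covering dimension for the trivial action.

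The closest earlier result on uncountable families that we know of is Tsukamoto's Hurewicz inequality for $\z$-systems over a base of mean dimension zero \cite{tsukamoto-hurewicz}. When the action on the base is trivial, it concerns the family of fibers of a continuous invariant map. In Theorem \ref{theorem-union} the sets may overlap in any way. For example, they may be all the orbit closures. Thus, by \cite{lindenstrauss-weiss}, a $\z$-system has mean dimension zero as soon as each of its orbit closures has finite entropy or is uniquely ergodic.

We obtain Theorem \ref{theorem-union} from the next result, which shows that the sets need not even cover $X$. It is enough that every ergodic measure is carried by one of them.

\begin{theorem}
\label{theorem-ergodic}
Let $G$ be a countably infinite amenable group acting on a compact metric space $X$. Then for every finite open cover $\U$ of $X$
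$$\mdim(X,\U)=\sup\{\mdim(\supp\mu,\U) : \mu \text{ is an ergodic measure on } X\}.$$
In particular, $\mdim X$ is the supremum of $\mdim\supp\mu$ over the ergodic measures $\mu$.
\end{theorem}

This sharpens Gutman's result that a $\z$-system has the same mean dimension as its non-wandering set \cite[Lemma 7.2]{gutman}. Unlike the double variational principle of Lindenstrauss and Tsukamoto \cite{lindenstrauss-tsukamoto}, it involves no choice of a metric and no marker property.

Li \cite{li} extended mean dimension to actions of sofic groups, and one would like to have Theorem \ref{theorem-union} in that generality. This is impossible.

\begin{theorem}
\label{theorem-sofic}
There is a finitely generated free group $G$ with sofic approximations $\Sigma$ and $\Sigma'$ such that the following holds.

{\rm (i)} $\Sigma$ is an expander family of finite quotients of $G$, and some system $(X,G)$ with $\mdim_\Sigma X=\infty$ is a disjoint union of uniquely ergodic closed invariant sets, each of $\mdim_\Sigma\leq 0$.

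{\rm (ii)} Some system $(X,G)$ with $\mdim_{\Sigma'}X=\infty$ is the union of two closed invariant sets of $\mdim_{\Sigma'}=-\infty$.
\end{theorem}

Part (ii) exploits the dependence of sofic invariants on the approximation, in the manner of the examples of Bowen \cite{bowen}; for mean dimension see also \cite{li-liu}. Part (i) shows that good expansion does not restore Theorem \ref{theorem-union}. We leave two questions open: whether the formula for countable unions holds for approximations by expanders, and whether the supremum in Theorem \ref{theorem-ergodic} is attained for each $\U$.

Section 2 reduces Theorem \ref{theorem-union} to Theorem \ref{theorem-ergodic} and a semicontinuity property. Both are proved in Section 3. The examples are constructed in Section 4.

\section{Proof of Theorem \ref{theorem-union}}

In this section and the next one $G$ is countably infinite and amenable. Measures are Borel probability measures, and closed invariant sets are assumed to be non-empty.

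The {\bf order} of a finite family of sets is the largest number of its elements having a common point, minus one. For a finite open cover $\cal V$ of a compact metric space and a closed subset $A$, let $D({\cal V}|A)$ be the least order of a finite relatively open cover of $A$ refining $\cal V$.

A non-empty finite set $F\subset G$ is {\bf $(K,\delta)$-invariant} if $|KF\setminus F|\leq\delta|F|$. A property holds for all {\bf sufficiently invariant} $F$ if there are a finite $K\subset G$ and $\delta>0$ such that it holds for all $(K,\delta)$-invariant $F$. Since $G$ is infinite, sufficiently invariant sets are as large as we wish.

Put $\U^F=\bigvee_{g\in F}g^{-1}\U$. For a closed invariant $Y\subset X$ the ratio $D(\U^F|Y)/|F|$ converges as $F$ becomes more and more invariant \cite[Theorem 6.1]{lindenstrauss-weiss}. The limit is $\mdim(Y,\U)$. It is monotone in $Y$, and its supremum over the finite open covers $\U$ of $X$ is $\mdim Y$.

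Besides Theorem \ref{theorem-ergodic} we need the following fact, whose proof is postponed to Section 3.

\begin{proposition}
\label{prop-semicontinuity}
Let $Y$ be a closed invariant set with $\mdim(Y,\U)<d$. Then $Y$ has an open neighborhood $O$ such that $\mdim(Z,\U)<d$ for every closed invariant $Z\subset O$.
\end{proposition}
{\bf Proof of Theorem \ref{theorem-union}.} Fix $\U$ and put $d=\mdim(X,\U)$. Consider the closed invariant sets $Z$ with $\mdim(Z,\U)=d$. Every neighborhood of the intersection of a chain of such sets contains an element of the chain. By Proposition \ref{prop-semicontinuity} the intersection is again such a set. So Zorn's lemma provides a minimal one, which we denote by $Z$.

We claim that $Z$ is not the union of two proper closed invariant subsets $Z'$ and $Z''$. Otherwise every ergodic measure on $Z$ would give full measure to $Z'$ or to $Z''$. Theorem \ref{theorem-ergodic} applied to $(Z,G)$ would then give $d=\max\{\mdim(Z',\U),\mdim(Z'',\U)\}$, contrary to minimality.

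Hence any two non-empty invariant open subsets of $Z$ meet, and so $GO$ is dense in $Z$ for every non-empty open $O\subset Z$. Let $O$ run through a countable base. By the Baire theorem some point $x$ lies in all the sets $GO$, that is, the orbit of $x$ is dense in $Z$. Take $i$ with $x\in X_i$. Then $Z\subset X_i$, and therefore $\mdim(X_i,\U)=d$.

This proves the second assertion. The first one follows by taking the supremum over $\U$. $\black$

\section{Proof of Theorem \ref{theorem-ergodic}}

Fix a finite open cover $\U=\{U_0,\dots,U_k\}$ of $X$. Let $\Delta\subset\re^{k+1}$ be the standard simplex, with vertices $e_0,\dots,e_k$. For a finite $F\subset G$, an {\bf $F$-map} is a continuous map $f=(f_g)_{g\in F}:X\to\Delta^F$ such that $gx\in U_i$ whenever the $i$-th coordinate of $f_g(x)$ is positive. Denote by $\ord(f,x)$ the dimension of the smallest face of $\Delta^F$ containing $f(x)$. Thus
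$$\ord(f,x)=\sum_{g\in F}\big(\text{the number of positive coordinates of } f_g(x)\ -1\big)\leq k|F|.$$
A partition of unity subordinate to $\U$ yields an $F$-map for every $F$. A convex combination of $F$-maps with continuous coefficients is an $F$-map. Maps given for disjoint sets $F$ combine into a map for their union, and their orders add up.

The first proposition is a version of the description of $D$ by maps to polyhedra \cite[Proposition 2.4]{lindenstrauss-weiss}.

\begin{proposition}
\label{prop-maps}
Let $A\subset X$ be closed and non-empty.

{\rm (i)} If $f$ is an $F$-map and $\ord(f,x)\leq n$ for all $x\in A$, then $D(\U^F|A)\leq n$.

{\rm (ii)} There is an $F$-map $f$ such that $\ord(f,x)\leq D(\U^F|A)$ for all $x$ in a neighborhood of $A$.
\end{proposition}
{\bf Proof.} (i) To each function $i:F\to\{0,\dots,k\}$ assign the open set of those $p\in\Delta^F$ for which the $i(g)$-th coordinate of $p_g$ is positive for all $g$. These sets cover $\Delta^F$, and their preimages under $f$ refine $\U^F$. The union of the faces of dimension $\leq n$ contains $f(A)$ and admits an open refinement of this cover of order $\leq n$. Pull this refinement back to $A$.

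(ii) Let $n=D(\U^F|A)$. Shrink an optimal cover of $A$ to a closed cover and then enlarge its elements slightly. We get a finite family of open subsets of $X$ which covers $A$, refines $\U^F$ and has order $\leq n$. Take a closed neighborhood $A'$ of $A$ inside its union and add the sets $U\setminus A'$, $U\in\U^F$. The result is an open cover $O_1,\dots,O_N$ of $X$ in which each point of $A'$ lies in at most $n+1$ elements. Choose indices $i(j,g)$ with $gO_j\subset U_{i(j,g)}$, and a partition of unity $t_1,\dots,t_N$ subordinate to this cover.

Cut $[0,1]$ into consecutive intervals $J_1(x),\dots,J_N(x)$ of lengths $t_1(x),\dots,t_N(x)$. Also cut it into fixed intervals $I_g$, $g\in F$, of length $1/|F|$. Then
$$f_g(x)=|F|\sum_{j=1}^N {\rm length}\big(I_g\cap J_j(x)\big)\,e_{i(j,g)}$$
defines an $F$-map. For $x\in A'$ the intervals $J_j(x)$ have at most $n$ distinct endpoints in $(0,1)$. The contribution of $g$ to $\ord(f,x)$ is at most the number of these endpoints interior to $I_g$. Hence $\ord(f,x)\leq n$. $\black$
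\\\\
Let $\phi:X\to[0,\infty)$ be continuous and write $\phi_F(x)=\sum_{g\in F}\phi(gx)$. For $a\geq0$ we call $F$ {\bf $(a,\phi)$-good} if there is an $F$-map $f$ with
$$\ord(f,x)\leq a|F|+\phi_F(x)\quad\text{for all } x\in X.$$
Let $m(\phi)$ be the infimum of the numbers $a\geq 0$ such that all sufficiently invariant sets are $(a,\phi)$-good. Note that $m(\phi)=0$ for the constant function $\phi=k$. The number $m(\phi)$ is a relative of Tsukamoto's mean dimension with potential \cite{tsukamoto-potential}, with the order treated as a function of the point as in \cite{meyerovitch}.

We will decrease $\phi$ step by step while keeping $m(\phi)$ under control, and then use the following estimate. In it $M(Y)$ is the compact space of invariant measures on $Y$.

\begin{proposition}
\label{prop-measures}
For every closed invariant $Y\subset X$ we have
$$\mdim(Y,\U)\leq m(\phi)+\max_{\mu\in M(Y)}\int\phi\,d\mu .$$
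\end{proposition}
{\bf Proof.} Let $a>m(\phi)$, let $(F_n)$ be a F{\o}lner sequence, and let $x_n$ be a point at which $\phi_{F_n}|_Y$ is maximal. By Proposition \ref{prop-maps}(i), $D(\U^{F_n}|Y)\leq a|F_n|+\phi_{F_n}(x_n)$ for large $n$. A subsequence of the measures $|F_n|^{-1}\sum_{g\in F_n}\delta_{gx_n}$ converges to some $\mu\in M(Y)$. Therefore $\mdim(Y,\U)\leq a+\int\phi\,d\mu$. $\black$
\\\\
A {\bf tiling} of $G$ is a partition of $G$ into finite sets, called tiles, that fall into finitely many classes under right translation. We use a theorem of Downarowicz, Huczek and Zhang.

\begin{theorem}
{\rm (\cite[Theorem 4.3]{dhz})}
\label{theorem-tiling}
For every finite $K\subset G$ and every $\delta>0$ there is a tiling of $G$ all of whose tiles are $(K,\delta)$-invariant.
\end{theorem}

\begin{proposition}
\label{prop-tiling}
Fix a tiling, and let $F^\circ$ denote the union of the tiles contained in $F$.

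{\rm (i)} For every $\epsilon>0$, all sufficiently invariant $F$ satisfy $|F\setminus F^\circ|\leq\epsilon|F|$.

{\rm (ii)} If every tile is $(a,\phi)$-good then $m(\phi)\leq a$.
\end{proposition}
{\bf Proof.} The union $K$ of the sets $TT^{-1}$ over all tiles $T$ is finite, and the tile containing $g$ lies in $Kg$. So for $g\in F\setminus F^\circ$ the set $Kg$ meets $KF\setminus F$. Hence $|F\setminus F^\circ|\leq|K||KF\setminus F|$, which gives (i).

For (ii), combine the maps given for the tiles in $F$ with any $(F\setminus F^\circ)$-map. The order of the resulting $F$-map at $x$ is at most $a|F|+\phi_F(x)+k|F\setminus F^\circ|$. Now apply (i). $\black$
\\\\
The main step is the next proposition. It requires passing continuously from a map that works everywhere to a map that works only near $Y$. A straight homotopy between the two could add their orders. To avoid this we divide a large set into many tiles and switch the tiles one at a time.

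\begin{proposition}
\label{prop-main}
Let $Y$ be a closed invariant set, and suppose that $m(\phi)<d$ and $\mdim(Y,\U)<d$. Then there is a continuous function $\psi$ such that $0\leq\psi\leq\phi$, $\psi$ vanishes on a neighborhood of $Y$, and $m(\psi)<d$.
\end{proposition}
{\bf Proof.} Choose $a$ and $\epsilon>0$ with $\max\{m(\phi),\mdim(Y,\U)\}<a<a+\epsilon<d$. By Theorem \ref{theorem-tiling} there is a tiling whose tiles $T$ are so invariant that each of them is $(a,\phi)$-good and satisfies $D(\U^T|Y)\leq a|T|$, and the same holds for their right translates. Call these tiles small, and let $\ell$ be their largest size. For each small tile fix a $T$-map $f^T$ with
\begin{equation}
\label{eq-f}
\ord(f^T,x)\leq a|T|+\phi_T(x)\quad\text{for all } x\in X.
\end{equation}

There are finitely many sets $S$, each containing the identity, such that every small tile is a right translate of one of them. Proposition \ref{prop-maps}(ii) gives $S$-maps $h^S$ and one open neighborhood $O$ of $Y$ such that $\ord(h^S,x)\leq a|S|$ for all these $S$ and all $x\in O$. For a small tile $T=Sc$ define a $T$-map by $h^T_{sc}(x)=h^S_s(cx)$. Since $c\in T$, we have
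\begin{equation}
\label{eq-h}
\ord(h^T,x)\leq a|T|\quad\text{whenever } Tx\subset O.
\end{equation}

By Theorem \ref{theorem-tiling} and Proposition \ref{prop-tiling}(i) there is a second tiling, whose tiles $B$ we call large, such that
\begin{equation}
\label{eq-large}
k\big(\ell+|B\setminus B^\circ|\big)\leq\epsilon|B| .
\end{equation}
Here $B^\circ$ is the union of the small tiles contained in $B$. Let $K$ be the union of the sets $BB^{-1}$ over all large tiles. It is finite.

Take a continuous $\theta:X\to[0,1]$ equal to $0$ outside $O$ and to $1$ on an open neighborhood $O'$ of $Y$. The set $O''=\{x : Kx\subset O'\}$ is open, and it contains $Y$ because $Y$ is invariant. Take a continuous $\chi:X\to[0,1]$ equal to $1$ outside $O''$ and to $0$ on a neighborhood of $Y$, and put $\psi=\chi\phi$. By Proposition \ref{prop-tiling}(ii) it remains to check that every large tile $B$ is $(a+\epsilon,\psi)$-good.

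Let $T_1,\dots,T_L$ be the small tiles contained in $B$. Put
$$t(x)=L\min_{g\in B}\theta(gx),\qquad \lambda_j(x)=\min\big\{1,\max\{0,\,t(x)-j+1\}\big\}\quad(1\leq j\leq L).$$
Let $u$ be the $B$-map obtained by combining any $(B\setminus B^\circ)$-map with the $T_j$-maps
$$u^j=(1-\lambda_j)f^{T_j}+\lambda_jh^{T_j}.$$
Fix $x\in X$. For each $j$ there are three possibilities.

Suppose that $\lambda_j(x)=1$. Then $t(x)>0$, so $Bx\subset O$. By (\ref{eq-h}), $\ord(u^j,x)\leq a|T_j|$.

Suppose that $\lambda_j(x)=0$. Then $t(x)<L$, so $g_0x\notin O'$ for some $g_0\in B$. For every $g\in B$ we have $g_0g^{-1}\in K$, hence $gx\notin O''$ and $\psi(gx)=\phi(gx)$. By (\ref{eq-f}), $\ord(u^j,x)\leq a|T_j|+\psi_{T_j}(x)$.

Finally, suppose that $0<\lambda_j(x)<1$. Then $j-1<t(x)<j$, which happens for at most one $j$. For this $j$ we use the trivial bound $\ord(u^j,x)\leq k\ell$.

Adding these estimates and applying (\ref{eq-large}), we get
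$$\ord(u,x)\leq a|B|+\psi_B(x)+k\ell+k|B\setminus B^\circ|\leq(a+\epsilon)|B|+\psi_B(x),$$
as required. $\black$
\\\\
{\bf Proof of Proposition \ref{prop-semicontinuity}.} Apply Proposition \ref{prop-main} to $\phi=k$, and let $O$ be an open neighborhood of $Y$ on which $\psi$ vanishes. For a closed invariant $Z\subset O$, Proposition \ref{prop-measures} gives $\mdim(Z,\U)\leq m(\psi)<d$. $\black$
\\\\
{\bf Proof of Theorem \ref{theorem-ergodic}.} The inequality $\geq$ holds by monotonicity. Let $d$ be a real number such that $\mdim(\supp\mu,\U)<d$ for all ergodic $\mu$. We must show that $\mdim(X,\U)\leq d$.

First we pass to countably many sets. Let $\cal W$ be the countable family of finite unions of closed balls with rational radii and with centers in a fixed countable dense set. For $W\in\cal W$ put $Y_W=\bigcap_{g\in G}gW$. Let $Y_1,Y_2,\dots$ list, with repetitions allowed, those non-empty $Y_W$ for which $\mdim(Y_W,\U)<d$.

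Given an ergodic $\mu$, take the neighborhood $O$ of $\supp\mu$ provided by Proposition \ref{prop-semicontinuity}. By compactness there is $W\in\cal W$ with $\supp\mu\subset W\subset O$. Then $\supp\mu\subset Y_W\subset O$, so $Y_W$ is on the list. Thus $\bigcup_nY_n$ has full measure for every ergodic measure. By the ergodic decomposition it has full measure for every $\mu\in M(X)$.

Start with $\phi_0=k$ and apply Proposition \ref{prop-main} to $Y_1,Y_2,\dots$ in turn. We obtain continuous functions $\phi_0\geq\phi_1\geq\dots\geq0$ such that $m(\phi_n)<d$ and $\phi_n$ vanishes on $Y_1\cup\dots\cup Y_n$. The continuous functions $\mu\mapsto\int\phi_n\,d\mu$ on the compact space $M(X)$ therefore decrease to $0$ at every point. By Dini's theorem they do so uniformly. Proposition \ref{prop-measures} now gives
$$\mdim(X,\U)\leq d+\lim_{n\to\infty}\ \max_{\mu\in M(X)}\int\phi_n\,d\mu=d .$$
This proves the formula for $\U$. The last assertion of the theorem follows by taking the supremum over $\U$. $\black$

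\section{Proof of Theorem \ref{theorem-sofic}}

We recall the definition from \cite{li} in the only case we need. Let $\Sigma=(V_i)$ be a sequence of finite $G$-sets such that $|V_i|\to\infty$ and each $g\neq e$ has no fixed points in $V_i$ for large $i$. Such a sequence is a sofic approximation of $G$. Let $G$ act on a compact metric space $(X,\rho)$. For a finite $F\subset G$ and $\delta>0$ let $\Map(F,\delta,V_i)$ be the closed set of all $\xi\in X^{V_i}$ with
$$\frac1{|V_i|}\sum_{v\in V_i}\rho\big(\xi(gv),g\xi(v)\big)^2\leq\delta^2\quad\text{for all } g\in F.$$
Let $\U^{V_i}$ be the cover of $X^{V_i}$ by products of elements of a finite open cover $\U$ of $X$. Then
$$\mdim_\Sigma X=\sup_\U\ \inf_{F,\delta}\ \limsup_{i\to\infty}\frac{D\big(\U^{V_i}|\Map(F,\delta,V_i)\big)}{|V_i|},$$
where $D$ of the empty set is $-\infty$.

We start with two estimates of a standard kind; compare \cite{lindenstrauss-weiss,li}. Put $Q=[0,1]^\N$.

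\begin{proposition}
\label{prop-lower}
Let $\pi:X\to Q$ be continuous. Suppose that for every $i$ there is a continuous map $y\mapsto\xi_y$ from $Q^{V_i}$ to $X^{V_i}$ such that each $\xi_y:V_i\to X$ is equivariant and $\pi\circ\xi_y=y$. Then $\mdim_\Sigma X=\infty$.
\end{proposition}
{\bf Proof.} Fix $n$. Let $\U$ consist of the $2^n$ sets obtained by imposing on each of the first $n$ coordinates of $\pi(x)$ one of the conditions $>0$ and $<1$. Every $\xi_y$ belongs to $\Map(F,\delta,V_i)$. Hence an open cover of this set refining $\U^{V_i}$ pulls back to an open cover of the cube $([0,1]^n)^{V_i}\subset Q^{V_i}$, no element of which meets two opposite faces. By the Lebesgue covering theorem its order is at least $n|V_i|$. So $\mdim_\Sigma X\geq n$. $\black$

\begin{proposition}
\label{prop-upper}
If $(X,G)$ has exactly one invariant measure $\mu$, then $\mdim_\Sigma X\leq0$.
\end{proposition}
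{\bf Proof.} Let $\U=\{U_0,\dots,U_k\}$ and $\epsilon>0$. By the regularity of $\mu$ there are open sets $N_j$ with disjoint closures $\overline{N_j}\subset U_j$ such that the closed set $E=X\setminus\bigcup_jN_j$ has $\mu(E)<\epsilon$. Let $p:X\to\Delta$ be a partition of unity subordinate to the cover by the sets $U_j\setminus\bigcup_{l\neq j}\overline{N_l}$. Then $p(x)$ is a vertex of $\Delta$ for $x\notin E$.

There are $F$ and $\delta$ such that $|\xi^{-1}(E)|<\epsilon|V_i|$ for all $i$ and all $\xi\in\Map(F,\delta,V_i)$. Indeed, otherwise take counterexamples $\xi$ with $F$ increasing to $G$ and $\delta\to0$. A limit point of their distributions $|V_i|^{-1}\sum_v\delta_{\xi(v)}$ is an invariant measure giving $E$ mass at least $\epsilon$, which is impossible.

For these $F$ and $\delta$ the map $\xi\mapsto p\circ\xi$ sends $\Map(F,\delta,V_i)$ into the faces of $\Delta^{V_i}$ of dimension at most $k\epsilon|V_i|$. As in Proposition \ref{prop-maps}(i), it follows that $D(\U^{V_i}|\Map(F,\delta,V_i))\leq k\epsilon|V_i|$. Since $\epsilon$ is arbitrary, we are done. $\black$
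\\\\
From now on $G$ is the kernel of $SL_2(\z)\to SL_2(\z/6\z)$. It is a free group of finite rank. Let $S$ be a finite generating set, and let $G_N$ be the image of $G$ in $SL_2(\z/N\z)$, on which $G$ acts by left multiplication. By Selberg's theorem the groups $G_N$ form an expander family \cite[Sections 4.3, 4.4]{lubotzky}. That is, there is $c>0$ such that
\begin{equation}
\label{eq-expander}
\sum_{s\in S}|sA\,\triangle\,A|\geq c\min\{|A|,|G_N\setminus A|\}\quad\text{for all $N$ and all } A\subset G_N .
\end{equation}
We need the following form of the max-flow min-cut principle.

\begin{proposition}
\label{prop-flow}
Let $V=G_N$. To every $b:V\to[-1,1]$ with $\sum_vb(v)=0$ one can assign, continuously in $b$, functions $u_s:V\to[-1/c,1/c]$, $s\in S$, such that
$$b(v)=\sum_{s\in S}\big(u_s(sv)-u_s(v)\big)\quad\text{for all } v\in V.$$
\end{proposition}
{\bf Proof.} Denote the right-hand side by $\partial u(v)$. For $w\in\re^V$ put $A_t=\{v : w(v)>t\}$. Since $b$ has sum zero and $|b|\leq1$, (\ref{eq-expander}) gives
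\begin{align*}
\langle b,w\rangle&=\int_\re\sum_{v\in A_t}b(v)\,dt\leq\int_\re\min\{|A_t|,|V\setminus A_t|\}\,dt\\
&\leq\frac1c\sum_{s\in S}\int_\re|sA_t\,\triangle\,A_t|\,dt=\frac1c\sum_{s\in S}\sum_{v\in V}|w(s^{-1}v)-w(v)| .
\end{align*}
The last expression is the maximum of $\langle\partial u,w\rangle$ over the cube $[-1/c,1/c]^{S\times V}$. By the separation theorem $b$ lies in the image of this cube under $\partial$.

The admissible functions $b$ form a convex polytope. Triangulate it, choose a solution at each vertex, and extend affinely over the simplices. This makes $u$ continuous in $b$. $\black$
\\\\
{\bf Proof of Theorem \ref{theorem-sofic}(i).} Let $\Sigma=(G_{2^i})_{i\geq2}$. We extend the shift on $Q^G$ by coordinates which record the averages of all continuous functions, together with flows that certify these averages.

Put $Q_0=Q$ and $Q_n=[0,1]\times[-1/c,1/c]^S$ for $n\geq1$. Let $G$ act on $\Omega=\prod_{n\geq0}Q_n^G$ by $(hx)(g)=x(gh)$. Write $x=(x_0,x_1,\dots)$ and $x_n=(r_n,(u_{n,s})_{s\in S})$ for $n\geq1$, where $r_n$ and $u_{n,s}$ are functions on $G$. Functions of finitely many $x_n$ are dense in $C(\Omega,[0,1])$. So there is a dense sequence $\phi_1,\phi_2,\dots$ in $C(\Omega,[0,1])$ such that $\phi_n$ depends only on $x_0,\dots,x_{n-1}$.

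Call $x$ {\bf balanced} if for every $n\geq1$ the function $r_n$ is constant and
\begin{equation}
\label{eq-balanced}
\phi_n(gx)-r_n=\sum_{s\in S}\big(u_{n,s}(sg)-u_{n,s}(g)\big)\quad\text{for all } g\in G.
\end{equation}
The balanced points form a closed invariant set. Let $X$ be the closure of the set of balanced points with finite orbit. The map $r=(r_n)_{n\geq1}:X\to[0,1]^\N$ is continuous and invariant, so its non-empty fibers partition $X$ into closed invariant sets.

Each such fiber carries an invariant measure. To see this, approximate a point of the fiber by points of $X$ with finite orbit, and take a limit point of the uniform measures on their orbits. Now let $\mu$ be any invariant measure on the fiber. The value $u_{n,s}(s)$ at $x$ is the value $u_{n,s}(e)$ at $sx$. Hence integrating (\ref{eq-balanced}) with $g=e$ gives $\int\phi_n\,d\mu=r_n$ for every $n$, and these equalities determine $\mu$. Thus the fiber is uniquely ergodic, and by Proposition \ref{prop-upper} it has $\mdim_\Sigma\leq0$.

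It remains to compute $\mdim_\Sigma X$. Let $V=G_{2^i}=G/H$, and identify the points of $\Omega$ fixed by the normal subgroup $H$ with functions on $V$. Given $y\in Q^V$, we construct such a point $x=x(y)$ by induction, starting with $x_0=y$. Once $x_0,\dots,x_{n-1}$ are defined, $g\mapsto\phi_n(gx)$ is a well-defined function on $V$. Let $r_n$ be its average, and let the functions $u_{n,s}$ be given by Proposition \ref{prop-flow} for $b(gH)=\phi_n(gx)-r_n$.

The point $x(y)$ is balanced, has a finite orbit and depends continuously on $y$. The maps $\xi_y(gH)=gx(y)$ and $\pi(x)=x_0(e)$ satisfy the assumptions of Proposition \ref{prop-lower}. Hence $\mdim_\Sigma X=\infty$. $\black$
\\\\
{\bf Proof of Theorem \ref{theorem-sofic}(ii).} For $i\geq2$ put $P_i=G_{2^i}$ and $R_i=G_{3^i}$, and write $P=P_2$ and $R=R_2$. Then $P_i$ is a non-trivial $2$-group and $R_i$ is a non-trivial $3$-group. Since their orders are coprime, $R_i\times P=G_{4\cdot3^i}$ and $P_i\times R=G_{9\cdot2^i}$.

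Let $V_i$ be the disjoint union of $|R_i|$ copies of $P_i$ and $|P_i|$ copies of $R_i$, and let $\Sigma'=(V_i)$. Define
$$X_1=P\times Q^G,\qquad X_2=R\times Q^G,\qquad X=X_1\sqcup X_2,$$
with the diagonal actions. Reduction modulo $4$ on the copies of $P_i$ and modulo $9$ on the copies of $R_i$ gives an equivariant map $\kappa:V_i\to P\sqcup R$. The maps $\xi_y(v)=(\kappa(v),(y(gv))_{g\in G})$ and $\pi(p,x)=x(e)$ satisfy the assumptions of Proposition \ref{prop-lower}. So $\mdim_{\Sigma'}X=\infty$.

The graph of any map $\eta:R_i\to P$ occupies at most half of $R_i\times P$. Applying (\ref{eq-expander}) to this graph, we get
$$2\sum_{s\in S}\big|\{v\in R_i : \eta(sv)\neq s\eta(v)\}\big|\geq c|R_i| .$$
The copies of $R_i$ make up half of $V_i$. Hence for every $\xi:V_i\to X_1$ there is $s\in S$ such that $\xi(sv)$ and $s\xi(v)$ have different $P$-coordinates for at least $c|V_i|/(4|S|)$ points $v$. The distance between points of $X_1$ with different $P$-coordinates is bounded away from $0$. So for a small enough $\delta$ the sets $\Map(S,\delta,V_i)$ of the system $X_1$ are empty for all $i$, and $\mdim_{\Sigma'}X_1=-\infty$. Exchanging the roles of $2$ and $3$ gives $\mdim_{\Sigma'}X_2=-\infty$. $\black$

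\begin{thebibliography}{99}

\bibitem{bowen} L. Bowen, Examples in the entropy theory of countable group actions, Ergodic Theory Dynam. Systems 40 (2020), 2593--2680.

\bibitem{dhz} T. Downarowicz, D. Huczek and G. Zhang, Tilings of amenable groups, J. Reine Angew. Math. 747 (2019), 277--298.

\bibitem{gutman} Y. Gutman, Embedding topological dynamical systems with periodic points in cubical shifts, Ergodic Theory Dynam. Systems 37 (2017), 512--538.

\bibitem{gutman-wang} Y. Gutman and X. Wang, Finite-to-one maps into band-limited function spaces and cubical shifts with a Hurewicz bound, arXiv:2610.29509.

\bibitem{levin} M. Levin, A union theorem for mean dimension, arXiv preprint, December 2023.

\bibitem{li} H. Li, Sofic mean dimension, Adv. Math. 244 (2013), 570--604.

\bibitem{li-liu} X. Li and Z. Liu, A hard-core subshift whose sofic mean dimension depends on the sofic approximation, arXiv:2607.21398.

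\bibitem{lindenstrauss-tsukamoto} E. Lindenstrauss and M. Tsukamoto, Double variational principle for mean dimension, Geom. Funct. Anal. 29 (2019), 1048--1109.

\bibitem{lindenstrauss-weiss} E. Lindenstrauss and B. Weiss, Mean topological dimension, Israel J. Math. 115 (2000), 1--24.

\bibitem{lubotzky} A. Lubotzky, Discrete groups, expanding graphs and invariant measures, Progress in Mathematics 125, Birkh\"auser, 1994.

\bibitem{meyerovitch} T. Meyerovitch, A new notion of dimension for dynamical systems and shift embeddability, arXiv:2601.13161.

\bibitem{tsukamoto-potential} M. Tsukamoto, Double variational principle for mean dimension with potential, Adv. Math. 361 (2020), 106935.

\bibitem{tsukamoto-hurewicz} M. Tsukamoto, On an analogue of the Hurewicz theorem for mean dimension, arXiv preprint, 2022.

\end{thebibliography}

\end{document}
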